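\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\he}{ht}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\De}{\Delta}
\newcommand{\Na}{\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\gmod}{\mbox{-}\mathrm{gmod}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Formality and Koszulity of extension algebras\\ of standard modules}
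\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the Koszul duality of Drozd and Mazorchuk to hold for a quasi-hereditary algebra, and we parametrize all algebras for which it holds. For a standard Koszul algebra with a duality, the extension algebra of standard modules is Koszul if and only if it is formal. We list all blocks of the category $\cO$, and all principal blocks of parabolic categories $\cO$, with this property. In particular, the Gabber--Joseph formula holds for a semisimple Lie algebra if and only if each simple factor is $\mathfrak{sl}_4$ or has rank at most two.
\end{abstract}

\section{Introduction}

The Koszul duality functor of \cite{BGS} turns simple modules into projective ones. For a quasi-hereditary algebra $A$, S.~Ovsienko proposed to look for a derived equivalence which turns the standard modules into projective modules over $E=\Ext^*_A(\De,\De)$ and the costandard modules into simple ones. The algebra $E$ was expected to be Koszul, with Koszul dual $E'=\Ext^*_A(\Na,\Na)$.

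Drozd and Mazorchuk \cite[Theorem~4.1]{DM} proved this when four families of resolutions are linear and compatible with a height function. Madsen \cite{Ma} removed the conditions on tilting resolutions for algebras with a duality. Ko and Mazorchuk \cite{KM} showed that for a block of $\cO$ it suffices that all extensions of Verma modules lie in the ``expected'' degrees, and that this happens for the regular block of $\mathfrak{sl}_4$. All these are sufficient conditions. In the other direction, Boe \cite{Bo} disproved the Gabber--Joseph formula, so unexpected extensions exist; see \cite{KM,Mal} for further examples and tests. Klamt and Stroppel \cite{KS} computed higher products on $E$ for some Grassmannians, and Mak and Smith \cite[Appendix~A]{MS} proved non-formality for the Grassmannian of planes in $\C^4$.

Here we find the exact range of validity of Ovsienko's proposal. No grading, height function or duality is assumed. The proposal works if and only if the dg algebras underlying $E$ and $E'$ are both formal, and such algebras $A$ correspond bijectively to directed Koszul algebras generated in cohomological degrees $0$ and $1$. This part rests on two known ideas: Berglund's description of Koszulity by formality and coformality \cite{Be}, and a criterion of Bodzenta and Bondal \cite{BB}. The main new point of the general theory is a rigidity statement. If $A$ is standard Koszul, then the Koszulity of $E$ and $E'$ as abstract algebras forces formality, and hence the derived equivalence. This fails for general quasi-hereditary algebras.

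For the category $\cO$ it follows that the condition of Ko and Mazorchuk is also necessary. We then decide when it holds, for all singular blocks and all principal parabolic blocks. Up to tensor products, the answer consists of the cases treated in \cite{DM}, the regular block of $\mathfrak{sl}_4$, and one further infinite family in type $A$. In particular, the Gabber--Joseph formula fails already in types $B_3$ and $A_4$. We do not give a list for blocks which are both parabolic and singular. We work with finite-dimensional algebras, whereas \cite{DM} allows infinitely many objects, and we do not discuss the images of tilting modules.

Section~\ref{s2} fixes the terminology. Section~\ref{s3} relates formality to Koszulity for directed dg algebras. The main theorem is stated and proved in Section~\ref{s4}, and Section~\ref{s5} contains the classification for the category $\cO$.

\section{Generalities}\label{s2}

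\subsection{Directed algebras and their Koszul duals}\label{s21}

Let $\kk$ be an algebraically closed field, $\Lambda$ a finite linearly ordered set, and $S=\kk^\Lambda$, with primitive idempotents $e_x$. Tensor products are taken over $S$. A finite-dimensional dg algebra $\cR$ over $S$ is \emph{directed} if $\cR=S\oplus\cR_+$, where $\cR_+=\bigoplus_{x<y}e_y\cR e_x$ for the given order or for the opposite one. We write $\simeq$ for a chain of quasi-isomorphisms over $S$, and call $\cR$ \emph{formal} if $\cR\simeq H(\cR)$.

The \emph{Koszul dual} $\cR^!=\RHom_{\cR}(S,S)$ is the linear dual of the bar construction $\bigoplus_{m\ge0}\cR_+[1]^{\otimes m}$. It is again directed, and $\cR^{!!}\simeq\cR$. The cohomology $H(\cR)$ has a minimal $A_\infty$-structure $(m_r)_{r\ge2}$, with $m_r$ of degree $2-r$, whose bar construction also computes $\cR^!$; see \cite{Ke2}. If $\cR$ has an additional (\emph{internal}) grading, all of this can be done homogeneously.

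For a directed algebra $R$ with zero differential put $Y(R)=H(R^!)$. It is graded by the length of words, and $Y^m(R)=\Ext^m_R(S,S)$. In particular, $Y^1(R)=(R_+/R_+^2)^*$. The dual of a word with $m$ letters and total cohomological degree $k$ has cohomological degree $m-k$. The product on $Y(R)$ is the Yoneda product, modified by the Koszul sign rule. The signs do not affect any of the properties below.

We call $R$ \emph{Koszul} if it is Koszul for \emph{some} positive grading with $R_0=S$. We use the following standard facts \cite{BGS,PP}.
\begin{enumerate}[(K1)]
\item A Koszul algebra is isomorphic to its associated graded algebra for the radical filtration, and the latter is quadratic. Hence every grading for which it is generated over $S$ in degree one is a Koszul grading.
\item An algebra $R$ generated in degree one is Koszul if and only if $Y^1(R)$ generates $Y(R)$. In this case $Y(R)$ is Koszul.
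\item If $R$ is Koszul, so is its restriction $\bigoplus_{x,y\in I}e_yRe_x$ to an interval $I\subset\Lambda$. Indeed, the bar construction commutes with this restriction.
\item Suppose that a Koszul grading is compatible with the cohomological one. Let $K_m\subset R_1^{\otimes m}$ be the kernel of the bar differential, so that $K_m=\bigcap_i R_1^{\otimes i}\otimes K_2\otimes R_1^{\otimes m-2-i}$. Then $K=\bigoplus_m K_m$ is a subcoalgebra of the bar construction of $R$, and the inclusion is a quasi-isomorphism.
\end{enumerate}

\subsection{Quasi-hereditary algebras}\label{s22}

Let $A$ be a basic finite-dimensional quasi-hereditary algebra whose simple modules are indexed by $\Lambda$; refining a partial order does not change the standard modules. Let $\De=\bigoplus_x\De(x)$ and $\Na=\bigoplus_x\Na(x)$. The $\De(x)$ form a full exceptional sequence in $\cD^b(A)$. The $\Na(x)$ form the dual sequence: $\Ext^k(\De(x),\Na(y))$ is $\kk$ if $k=0$ and $x=y$, and is zero otherwise.

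Choose finite projective resolutions $Q_x$ of the $\De(x)$ and set
\[
\cE=S\oplus\bigoplus_{x<y}\Hom^\bullet_A(Q_x,Q_y).
\]
This is a directed model of $\RHom_A(\De,\De)$, with cohomology $E$. Define $\cE'$, with cohomology $E'$, in the same way from $\Na$.

\begin{lemma}\label{l21}
We have $\cE'\simeq\cE^!$, compatibly with a grading on $A$ if there is one.
\end{lemma}

\begin{proof}
By \cite{Ke1}, the dg functor $\RHom_A(\De,-)$ identifies $\cD^b(A)$ with the category of perfect right $\cE$-modules. The cohomology of the image of $\Na(x)$ is the simple module at $x$, placed in degree zero. Since $\cE$ is directed, a minimal model of this module has no higher operations. So $\Na$ is sent to $S$.
\end{proof}

We need two facts which go in the opposite direction. First, the projective cover $P(x)$ of $\De(x)$ is obtained from $\De(x)$ by successive universal extensions by the $\De(y)$, $y>x$, in increasing order \cite{DR}. Hence $\cE$ determines $A$.

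Second, consider an idempotent complete dg enhanced triangulated category with a full exceptional sequence. If neither this sequence nor its dual has extensions of negative degree, then the category is the derived category of a quasi-hereditary algebra, and the two sequences become the standard and costandard modules \cite[Theorem~3.1]{BB}. The equivalence is given by a tilting object, so it respects the enhancements. For perfect $\cR$-modules this reads as follows.

\begin{theorem}[\cite{BB}]\label{t22}
If $\cR$ is directed, and $H(\cR)$ and $H(\cR^!)$ vanish in negative degrees, then $\cR\simeq\cE$ for some quasi-hereditary algebra $A$.
\end{theorem}

For graded modules we put $M\sh g_h=M_{g+h}$. Following \cite{ADL}, we call $A$ \emph{standard Koszul} if it is positively graded, the $\De(x)$ have linear projective resolutions, and the $\Na(x)$ have linear injective coresolutions. A \emph{duality} is a $\kk$-linear contravariant self-equivalence of $A$-mod which fixes the simple modules.

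\subsection{Ovsienko equivalences}

\begin{definition}
The algebra $A$ \emph{admits an Ovsienko equivalence} if there are a grading of $A$ by a group $\Gamma=\Z^r$, graded lifts of the $\De(x)$, and integers $\kappa(x,g)$, $g\in\Gamma$, such that
\begin{equation}\label{e1}
\Ext^k_{A\gmod}(\De(x)\sh g,\De(y)\sh h)\ne0\quad\Longrightarrow\quad k=\kappa(y,h)-\kappa(x,g).
\end{equation}
\end{definition}

Condition \eqref{e1} says that the objects $\De(x)\sh g[\kappa(x,g)]$ form a tilting subset in the sense of \cite{DM}. By the Rickard--Morita theorem \cite[Corollary~9.2]{Ke1}, $\cD^b(A\gmod)$ is then equivalent to the bounded derived category of finite-dimensional right modules over the category formed by these objects. The objects themselves become the indecomposable projective modules. By orthogonality, the $\Na(x)\sh g[\kappa(x,g)]$ become the simple modules. The equivalence of \cite[Theorem~4.1]{DM} is of this form.

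\section{Basic properties of formal directed algebras}\label{s3}

In this section $\cR$ is a directed dg algebra, $R=H(\cR)$ and $R'=H(\cR^!)$. The first proposition is a directed version of the result of \cite{Be}. The counting argument in its proof is that of \cite[Proposition~2.5]{DM}.

\begin{proposition}\label{p31}
Suppose that $\cR$ is formal. Then $\cR^!$ is formal if and only if $R$ is Koszul. In this case $R$ has a Koszul grading compatible with the cohomological grading.
\end{proposition}

\begin{proof}
Suppose that $\cR^!$ is formal. Then $R'\cong Y(R)$ and $R\cong Y(R')$. Put $g(R)=\dim R_+/R_+^2=\dim Y^1(R)$. Nonzero elements of $Y^1(R)$ are indecomposable. So $g(R)\le g(R')$, with equality only if $Y^1(R)$ generates $Y(R)$. By symmetry equality holds, and both $Y(R)$ and $Y(R')$ are generated by $Y^1$. Thus $R\cong Y(R')$ has a grading for which it is generated in degree one, and it is Koszul by (K2).

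Conversely, let $R$ be Koszul. A Koszul grading and the cohomological grading are cocharacters $\chi$ and $\chi'$ of the algebraic group $\mathrm{Aut}_S(R)$. The homomorphism $\rho:\mathrm{Aut}_S(R)\to\mathrm{GL}(R_+/R_+^2)$ has unipotent kernel. Since $\rho\chi$ acts by scalars, $\rho\chi$ and $\rho\chi'$ generate a torus. The identity component of the preimage of this torus is a connected solvable group containing the images of $\chi$ and $\chi'$. Its maximal tori are conjugate, so a conjugate of $\chi$ commutes with $\chi'$. This conjugate is a compatible Koszul grading. Now (K4) gives a quasi-isomorphism from $R^!$ to the algebra $K^*$, which has zero differential.
\end{proof}

Suppose now that $\cR$ has an internal $\Z$-grading. An element of cohomological degree $k$ and internal degree $l$ is said to have \emph{weight} $2k+l$. The operation $m_r$ changes the weight by $4-2r$. The dual of a word with $m$ letters and total weight $w$ has weight $2m-w$.

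\begin{proposition}\label{p32}
Suppose that $R_+$ and $R'_+$ have only positive weights, and that $R$ and $R'$ are Koszul. Then $\cR$ and $\cR^!$ are formal, and the weight gradings of $R$ and $R'$ are Koszul gradings.
\end{proposition}

\begin{proof}
Compute $\cR^!$ from the minimal model $(R,m_r)$ and filter it by the length of words. This gives a multiplicative spectral sequence converging to $R'$. Its second page is $Y=Y(R)$, and the differential $d_r$ raises the length by $r$.

\emph{Step 1: $d_r=0$ for all $r\ge2$.} Suppose not. The spectral sequence restricts to intervals of $\Lambda$. By (K3) we may replace $\Lambda$ by a minimal interval on which some $d_r$ is nonzero. Call the component between the two endpoints of $\Lambda$ the \emph{corner}. All classes outside the corner are permanent cycles. Since $Y^1$ generates $Y$, every corner element of $Y^m$ with $m\ge2$ is a sum of products of such classes, so it is a permanent cycle too. The nonzero differentials therefore start in the corner of $Y^1$ and end in length at least $3$.

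Consequently the limit page is $N/I$. Here $N$ is obtained from $Y$ by replacing the corner of $Y^1$ by a subspace, and $I\ne0$ lies in length at least $3$. An arrow in the corner cannot be composed with any arrow, so $N$ is quadratic, like $Y$. Hence $N/I$ is generated in degree one and is not quadratic. It is the associated graded algebra of $R'$ for a filtration whose first term is $R'_+$. As it is generated in degree one, that filtration is the radical filtration. This contradicts (K1) for $R'$.

\emph{Step 2: $R$ is generated in weight one.} By Step~1, a nonzero element of $R_+/R_+^2$ of weight $w$ gives a nonzero element of $R'_+$ of weight $2-w$. Both weights are positive, so $w=1$. By (K1), the weight grading $R=\bigoplus_w R_w$ is a Koszul grading. Let $K$ be the corresponding coalgebra from (K4).

\emph{Step 3: the higher operations vanish on $K$.} The space $m_r(R_1^{\otimes r})$ lies in $R_+$ and has weight $4-r$, so it is zero for $r\ge4$. The map $m_3:K_3\to R_1$ is, up to signs, dual to $d_2:Y^1\to Y^3$. So its contribution to the bar differential is zero by Step~1. Since $K_m\subset R_1^{\otimes i}\otimes K_3\otimes R_1^{\otimes m-3-i}$ for all $i$, the whole differential of the bar construction of $(R,m_r)$ vanishes on $K$.

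Thus the inclusion of $K$ into this bar construction is a morphism of dg coalgebras. By (K4) it induces an isomorphism on the second page, so it is a quasi-isomorphism. Dually, $\cR^!\simeq K^*$. Therefore $\cR^!$ is formal, and $R'\cong K^*$ is generated in weight one. Finally, Proposition~\ref{p31} applied to $\cR^!$ shows that $\cR$ is formal.
\end{proof}

\section{Main theorem}\label{s4}

We keep the notation of Subsection~\ref{s22}.

\begin{theorem}[Main Theorem]\label{mt}
Let $A$ be any basic quasi-hereditary algebra.
\begin{enumerate}[(i)]
\item\label{m1} $A$ admits an Ovsienko equivalence if and only if $\cE$ is formal.
\item\label{m2} The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A$ admits an Ovsienko equivalence and $E$ is Koszul;
\item $\cE$ and $\cE'$ are formal.
\end{enumerate}
\item\label{m3} If they hold, then $E$ has a $\Z^2$-grading $E=\bigoplus E^{a,b}$, with $a$ the cohomological degree, such that $E$ is generated by $E^{1,0}\oplus E^{0,1}$ and is Koszul for the degree $a+b$. Moreover, $E'\cong Y(E)$ and $E\cong Y(E')$. There are a $\Z^2$-grading of $A$ and an equivalence
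\[
\cD^b(A\gmod)\cong\cD^b(E^{\mathrm{op}}\gmod)
\]
which takes the $\De(x)\sh{a,b}[a]$ to the indecomposable projective modules and the $\Na(x)\sh{a,b}[a]$ to the simple modules.
\item\label{m4} On isomorphism classes over $S$, the map $A\mapsto E$ is a bijection from the algebras in \eqref{m2} to the directed Koszul algebras equipped with a cohomological grading for which they are generated in degrees $0$ and $1$.
\item\label{m5} If $A$ is standard Koszul, the conditions in \eqref{m2} hold if and only if $E$ and $E'$ are Koszul. In this case one can take $E^{a,b}=\Ext^a_{A\gmod}(\De,\De\sh{b-a})$ for the given $\Z$-grading of $A$, and
\begin{equation}\label{e2}
\dim\Ext^1_{A\gmod}(\De(x),\De(y)\sh{-1})=\dim\Hom_{A\gmod}(\Na(y),\Na(x)\sh1).
\end{equation}
\item\label{m6} If $A$ has a duality, the conditions in \eqref{m1} and \eqref{m2} are all equivalent. If $A$ is also standard Koszul, they are equivalent to the Koszulity of $E$ alone.
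\end{enumerate}
\end{theorem}

The proof uses two more propositions, which pass between gradings and formality.

\begin{proposition}\label{p42}
If \eqref{e1} holds, then $\cE$ is formal.
\end{proposition}

\begin{proof}
Take a $\Gamma$-homogeneous minimal model. For $1\le i\le r$ let $u_i$ be a nonzero element of $\Ext^{k_i}(\De(x_{i-1})\sh{g_{i-1}},\De(x_i)\sh{g_i})$. By \eqref{e1}, the sum $k=\sum_i k_i$ equals $\kappa(x_r,g_r)-\kappa(x_0,g_0)$. The element $m_r(u_r,\dots,u_1)$ lies in $\Ext^{k+2-r}(\De(x_0)\sh{g_0},\De(x_r)\sh{g_r})$. By \eqref{e1} again, this space is zero unless $r=2$.
\end{proof}

\begin{proposition}\label{p43}
Suppose that $\cE$ is formal and that $E$ carries an internal $\Gamma$-grading. Then there are a $\Gamma$-grading of $A$ and graded lifts of the standard modules such that $\Ext^k_{A\gmod}(\De,\De\sh g)=E^k_g$, compatibly with products.
\end{proposition}

\begin{proof}
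Identify $\cD^b(A)$ with the category $\mathcal T$ of perfect dg $E$-modules, so that $\De(x)=e_xE$. Let $\mathcal T^\Gamma$ be the category of perfect $\Gamma$-graded dg $E$-modules. For objects $M,N$ of $\mathcal T^\Gamma$ we have
\[
\Hom_{\mathcal T}(M,N)=\bigoplus_{g\in\Gamma}\Hom_{\mathcal T^\Gamma}(M,N\sh g).
\]
So the universal extensions which produce $P(x)$ can be formed in $\mathcal T^\Gamma$, using homogeneous bases of the extension spaces. This lifts $P=\bigoplus_x P(x)$ to $\mathcal T^\Gamma$ and gives a grading of $A\cong\mathrm{End}(P)^{\mathrm{op}}$. The objects $P(x)\sh g$ have no extensions of nonzero degree. By descending induction on $x$ they generate all the $\De(x)\sh g$. Hence they form a tilting subset, and $\mathcal T^\Gamma\cong\cD^b(A\gmod)$ compatibly with the shifts $\sh g$. The images of the $e_xE$ are the required lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
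One implication in \eqref{m1} is Proposition~\ref{p42}. For the other, apply Proposition~\ref{p43} with $\Gamma=\Z$ and the internal degree equal to the cohomological one. Then \eqref{e1} holds with $\kappa(x,g)=g$. Statement \eqref{m2} follows from \eqref{m1}, Lemma~\ref{l21} and Proposition~\ref{p31}.

Assume the conditions in \eqref{m2}. Then $E'\cong Y(E)$ and $E\cong Y(E')$ by Lemma~\ref{l21}. Choose a compatible Koszul grading of $E$ by Proposition~\ref{p31}. A generator of cohomological degree $a\ge0$ gives a nonzero element of $E'$ of degree $1-a$, so $a\in\{0,1\}$. Let $b$ be the Koszul degree minus $a$, and apply Proposition~\ref{p43} to the grading by $(a,b)$. Then \eqref{e1} holds with $\kappa(x,(a,b))=a$. The morphisms from $\De(x)\sh{a,b}[a]$ to $\De(y)\sh{a',b'}[a']$ form the space $e_yE^{a'-a,b'-b}e_x$. So the modules over this tilting subset are the $\Z^2$-graded right $E$-modules, which proves \eqref{m3}.

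The map in \eqref{m4} is injective because $\cE$ determines $A$. Let $R$ be a directed Koszul algebra generated in cohomological degrees $0$ and $1$. By (K2), $Y(R)$ is also generated in these degrees. So Theorem~\ref{t22} gives an algebra $A$ with $\cE\simeq R$, and the map is surjective.

Let $A$ be standard Koszul. The $k$-th term of the minimal projective resolution of $\De$ is generated in degree $k$, and $\De$ lives in non-negative degrees. Hence $\Ext^k(\De,\De\sh l)\ne0$ implies $k\ge0$ and $k+l\ge0$. The part with $k=l=0$ is $S$, so $E_+$ has positive weights. Dually, so has $E'_+$. If $E$ and $E'$ are Koszul, Proposition~\ref{p32} shows that $\cE$ and $\cE'$ are formal and that the weight gradings are Koszul. The weight one parts of $E$ and $E'$ are then dual to each other, which gives \eqref{e2}. The converse is contained in \eqref{m3}. This proves \eqref{m5}.

Finally, a duality gives $\cE'\simeq\cE^{\mathrm{op}}$, and \eqref{m6} follows.
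\end{proof}

\begin{remark}\label{r44}
The hypotheses of \cite{DM,Ma} fit in as follows. Let $A$ be standard Koszul and let $\he:\Lambda\to\Z$ be a function. Suppose that the simple module at $z$ occurs in $\De(y)_b$ or in $\Na(y)_{-b}$ only if $b=\he(y)-\he(z)$. By BGG reciprocity, the linear resolutions are read off from the inverses of these multiplicity matrices. So the assumption is equivalent to conditions (III) and (IV) of \cite{DM}. In particular, $P(z)$ occurs in the $a$-th term of the resolution of $\De(x)$ only if $a=\he(z)-\he(x)$. Therefore
\begin{equation}\label{e3}
\Ext^a(\De(x),\De(y)\sh{b-a})\ne0\quad\Longrightarrow\quad a+b=\he(y)-\he(x).
\end{equation}
As in \cite{DM}, \eqref{e3} implies \eqref{e1} with $\kappa(x,l)=\lfloor(\he(x)-l)/2\rfloor$. The same argument applies to $A^{\mathrm{op}}$, so $\cE$ and $\cE'$ are formal. The sign rule in $Y(E)$ can be ignored in this situation: it is undone by multiplying the generators in $E^{1,0}e_x$ by $(-1)^{\he(x)}$.
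\end{remark}

\begin{remark}
The duality is needed in Theorem~\ref{mt}\eqref{m6}. Let $A$ be the path algebra of $\bullet\to\bullet\to\bullet\to\bullet$ modulo the path of length three, ordered so that $\De$ is projective. Then $\cE$ is formal and $E$ is not Koszul.

The standard Koszul property is needed in Theorem~\ref{mt}\eqref{m5}. Take a hexagon formed by two parallel paths $u_3u_2u_1$ and $v_3v_2v_1$, with relations $u_2u_1=u_3u_2=0$. Give $u_1$ degree $1$ and the other arrows degree $0$, and put $m_3(u_3,u_2,u_1)=v_3v_2v_1$. This Massey product has no indeterminacy, so a directed dg model $\cR$ is not formal. The values of $m_3$ are decomposable, so the spectral sequence in the proof of Proposition~\ref{p32} degenerates. Hence $H(\cR)$ and $H(\cR^!)$ are both quadratic monomial algebras generated in degrees $0$ and $1$. Theorem~\ref{t22} gives an algebra for which $E$ and $E'$ are Koszul and no Ovsienko equivalence exists.
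\end{remark}

\section{Applications to the category $\cO$}\label{s5}

\subsection{Singular and parabolic blocks}

Let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $W$ and set of simple reflections $\Sigma$, and let $J\subset\Sigma$. Let $\cO_J$ be an integral block of $\cO$ with dot-stabilizer $W_J$. By \cite{So}, every block of $\cO$ is equivalent to one of these, possibly for another $\mathfrak g$. Let $\cO^J$ be the principal block of the parabolic category given by $J$. Both categories are standard Koszul and have a graded duality \cite{BGS,ADL}.

Fix a dominant vector $\lambda$ with stabilizer $W_J$. In both categories we index the standard modules by $W/W_J=W\lambda$, so that the length $\ell$ increases with the highest weight. For $x,y\in W\lambda$ put
\[
d=\ell(y)-\ell(x),\qquad E^{a,b}(x,y)=\Ext^a(\De(x),\De(y)\sh{b-a}).
\]
As in \cite{KM}, the extensions with $a+b=d$ are called \emph{expected}.

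\begin{theorem}\label{t51}
For each of the categories $\cO_J$ and $\cO^J$ the following are equivalent.
\begin{enumerate}[(a)]
\item There is an Ovsienko equivalence, that is, $\cE$ is formal.
\item The algebra $E$ is Koszul.
\item All extensions between standard modules are expected.
\item Every irreducible component of $(W,\Sigma)$ which is not contained in $J$ is, together with its part of $J$, one of the following:
\begin{enumerate}[(1)]
\item rank at most $2$, with any $J$;
\item type $A_n$ with $W_J$ of type $A_{n-1}$, or type $B_n=C_n$ with $W_J$ of type $B_{n-1}$;
\item type $A_3$ with $J=\varnothing$;
\item type $A_n$ with $\Sigma\setminus J=\{s_1,s_2\}$ or $\{s_{n-1},s_n\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $G$ be a connected group with Lie algebra $\mathfrak g$, and let $B,B^-$ be opposite Borel subgroups. Let $C_y$ and $C^x$ be the $B$-orbit of $y$ and the $B^-$-orbit of $x$ in $G/P_J$. The variety $X(x,y)=C^x\cap C_y$ is empty unless $x\le y$ in the Bruhat order, and is then smooth of dimension $d$. We use the following known facts.
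\begin{enumerate}[(F1)]
\item There is a bijection on pairs $(x,y)$ which preserves $d$ and matches $\dim E^{a,b}$ for $\cO_J$ with $\dim E^{b,a}$ for $\cO^J$. This is parabolic-singular duality \cite[Theorem~3.11.1]{BGS}.
\item In $\cO_J$ we have $E^{0,b}(x,y)=0$ unless $b=d$. Indeed, by the theorems of Verma and Bernstein--Gelfand--Gelfand, a nonzero map between distinct Verma modules is a composite of inclusions with $d=1$, and these have degree one.
\item In $\cO^J$ the space $E^{a,b}(x,y)$ is the part of Hodge type $(j,j)$ of $H_c^{d+a}(X(x,y))$, where $j=(d+a-b)/2$. These parts exhaust the cohomology \cite{ES}.
\end{enumerate}

\begin{proof}[Proof of the equivalence of (a), (b) and (c)]
Conditions (a) and (b) are equivalent by Theorem~\ref{mt}\eqref{m6}. Condition (c) is \eqref{e3} for $\he=\ell$, so it implies (a).

Assume (b). By Theorem~\ref{mt}\eqref{m5}, $E$ is generated by the spaces $E^{1,0}(x,y)$ and $E^{0,1}(x,y)$. By \eqref{e2} and the duality, these two spaces have the same dimension. If $d\ne1$, the second one vanishes for $\cO_J$ by (F2), and the first one vanishes for $\cO^J$ by (F1) and (F2). So all generators are expected, and (c) follows.
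\end{proof}

Call a smooth variety \emph{$2$-pure} if $H^k$ has Hodge type $(k,k)$ for every $k$. The varieties $\C$ and $\C^*$ are $2$-pure, and a product of non-empty varieties is $2$-pure exactly when all the factors are. Call the orbit $W\lambda$ \emph{good} if all the $X(x,y)$ are $2$-pure. By (F1), (F3) and Poincar\'e duality, condition (c) for either category says that $W\lambda$ is good. It remains to find the good orbits with $W$ irreducible and $\lambda\ne0$.

\subsection{The good orbits}

A simple reflection $s$ is a \emph{descent} of $x\in W\lambda$ if $(x,\alpha_s)<0$, and an \emph{ascent} if $(x,\alpha_s)>0$. The next lemma is standard; part (iii) is the geometric form of Deodhar's recursion \cite{De}.

\begin{lemma}\label{l52}
\begin{enumerate}[(i)]
\item If $x,y$ lie in one orbit of a standard parabolic subgroup $W_I$, then $X(x,y)$ is the analogous variety for the Levi subgroup and this orbit. Hence every $W_I$-orbit in a good orbit is good.
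\item $X(x,y)\cong X(w_0y,w_0x)$, where $w_0$ is the longest element of $W$.
\item Let $s$ be a descent of $y$. If $s$ is a descent of $x$, then $X(x,y)\cong X(sx,sy)$. If $sx=x$, then $X(x,y)\cong\C\times X(x,sy)$. If $s$ is an ascent of $x$, then $X(x,y)$ has a closed subset $\C\times X(sx,sy)$ with complement $\C^*\times X(x,sy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a dominant cocharacter whose centralizer is the Levi subgroup. The limits at $0$ and at $\infty$ of a point of $X(x,y)$ lie in the same component of the fixed locus. As $G/P_J$ is smooth and projective, the point is fixed. Part (ii) is translation by $w_0$.

For (iii), let $U\cong\C$ be the root subgroup of $\alpha_s$. The map $(u,z)\mapsto u\dot sz$ is an isomorphism $U\times C_{sy}\to C_y$. The set $Z=C^x\cup C^{sx}$ is an orbit of the group $Q=B^-\cup B^-\dot sB^-$, which contains $U$ and $\dot s$. This settles the case $sx=x$.

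Let $s$ be an ascent of $x$. There is a $Q$-equivariant map $Z\to Q/B^-=\mathbb P^1$ whose fibre over the base point $\infty$ is $C^{sx}$. The group $U$ fixes $\dot s\infty$ and acts simply transitively on its complement. So for $z\in X(sx,sy)$ all the points $u\dot sz$ lie in $C^x$. For $z\in X(x,sy)$, exactly one $u$ gives a point of $C^{sx}$, and this $u$ depends regularly on $z$. This proves the third assertion. It also gives $X(sx,y)\cong X(x,sy)$, which is the first one.
\end{proof}

In types $A$ and $B$ we write vectors as words in their coordinates, with a bar for a minus sign. The reflection $s_i$ swaps the coordinates $i$ and $i+1$, except that in type $B_n$ the reflection $s_n$ negates the last coordinate.

\begin{proposition}\label{p53}
The orbits listed in Theorem~\ref{t51}(d) are good.
\end{proposition}

\begin{proof}
In cases (1) and (2), the nonzero Kazhdan--Lusztig polynomials which give the graded multiplicities in $\cO_J$ are all equal to $1$. Indeed, they are those of a dihedral group or of a projective space. So Remark~\ref{r44} applies with $\he=\ell$. Case (3) is the result of \cite{KM} that all extensions of Verma modules in the regular block of $\mathfrak{sl}_4$ are expected.

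In case (4) we may take $\lambda=210\dots0$. Suppose that $X(x,y)$ is not $2$-pure, with $(d,\ell(y))$ lexicographically minimal. By Lemma~\ref{l52}(ii),(iii) we have:
\begin{itemize}
\item[$(*)$] every descent $s$ of $y$ is an ascent of $x$ and satisfies $sx\le sy$;
\item[$(**)$] no ascent of $x$ fixes $y$.
\end{itemize}
The position of the entry $2$ and the position of the last nonzero entry both increase weakly along the Bruhat order. Let $i\le j$ be the positions of $2$ in $x$ and in $y$. If $j=1$, then Lemma~\ref{l52}(i) reduces the pair to case (2). So $j>1$, and $s=s_{j-1}$ is a descent of $y$.

By $(*)$ we have $x_{j-1}>x_j$, and the entry $2$ of $sx$ is not in position $j$. Hence $x_{j-1}=1$, $x_j=0$ and $i<j-1$. As $(sx)_j\ne0$, the vector $sy$ has a nonzero entry in a position at least $j$. So the entry $1$ of $y$ is in position $j-1$ or in a position larger than $j$.

In the second case $s_i$ is an ascent of $x$ and fixes $y$, contrary to $(**)$. In the first case $s_{j-2}$ is a descent of $y$, and $(*)$ gives $i=j-2$. Then $x$ and $y$ read $210$ and $012$ in the same three positions. Lemma~\ref{l52}(i) reduces the pair to type $A_2$, and we have a contradiction.
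\end{proof}

\subsection{The remaining orbits}

Let $R(x,y)\in\Z[q]$ be the virtual Hodge polynomial of $X(x,y)$, normalized so that $\C$ has polynomial $q$, and put $p=q-1$. We have $R(x,x)=1$, and $R(x,y)=0$ unless $x\le y$. For a descent $s$ of $y$, Lemma~\ref{l52} gives
\begin{equation}\label{e4}
R(x,y)=\begin{cases}
R(sx,sy)&\text{if $s$ is a descent of $x$},\\
qR(x,sy)&\text{if $sx=x$},\\
pR(x,sy)+qR(sx,sy)&\text{if $s$ is an ascent of $x$}.
\end{cases}
\end{equation}
If $X(x,y)$ is $2$-pure, then
\begin{equation}\label{e5}
R(x,y)=\sum_k(-1)^k\dim H^k(X(x,y))\,q^{d-k}.
\end{equation}
In particular, the coefficients alternate in sign. This is the test used in \cite{Bo}.

\begin{proposition}\label{p54}
The following orbits are not good: $1100$ and $2110$ in type $A_3$; $32100$ and $33210$ in type $A_4$; and $110$, $111$, $211$, $210$ and $221$ in type $B_3$.
\end{proposition}

\begin{proof}
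The two orbits in type $A_4$ are exchanged by the diagram automorphism. Put $f=q^3-q^2+1$. The recursion \eqref{e4} gives the following values.
\[
\begin{array}{c|cc|c|ccc}
&x&y&s&R(x,sy)&R(sx,sy)&R(x,y)\\ \hline
A_3&1100&0011&s_2&q^2p&p^2&qp^2(q+1)\\
B_3&110&0\bar11&s_2&q^2p&p^2&qp^2(q+1)\\
B_3&11\bar1&\bar1\bar11&s_2&q^2p&p^2&qp^2(q+1)\\
A_3&2110&0112&s_1&q^2p^2&p^3+qp&qpf\\
B_3&211&\bar11\bar2&s_1&q^2p^2&p^3+qp&qpf\\
B_3&102&\bar20\bar1&s_3&q^2p^2&p^3+qp&qpf\\
B_3&22\bar1&\bar2\bar2\bar1&s_2&q^4p^2&q^2(p^3+qp)&q^3pf\\
A_4&23100&00132&s_3&q^3p^3&qp(p^3+qp)&q^2p^2f
\end{array}
\]
The coefficients of $p^2(q+1)$, $pf$ and $p^2f$, from the top down, are
\[
(1,-1,-1,1),\qquad(1,-2,1,1,-1),\qquad(1,-3,3,0,-2,1).
\]
None of these is compatible with \eqref{e5}.
\end{proof}

For regular orbits, which we identify with $W$, we use a finer test: the curious Lefschetz theorem \cite{GLS}. If $J=\varnothing$ and $X(x,y)$ has even dimension $2n$, it provides a class $\gamma\in H^2$ of type $(2,2)$ such that, for $k\le n$, multiplication by $\gamma^{n-k}$ maps the $(k,k)$-part of $H^k$ isomorphically onto the $(2n-k,2n-k)$-part of $H^{2n-k}$. The examples below were suggested by the cohomology of the cluster variety of type $D_4$, computed in \cite{LS}.

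\begin{proposition}\label{p55}
The regular orbits in types $B_3$, $A_4$ and $D_4$ are not good.
\end{proposition}

\begin{proof}
Put $t=q^{1/2}-q^{-1/2}$. Normalize the standard basis $h_w$ of the Hecke algebra by $h_s^2=th_s+1$, and let $\tau$ be the trace with $\tau(h_w^{-1})=\delta_{w,e}$. By the usual definition of $R$-polynomials, $R(e,y)=q^{\ell(y)/2}\tau(h_y)$.

Write $[i_1\dots i_r]=\tau(h_{s_{i_1}}\cdots h_{s_{i_r}})$. This symbol is invariant under braid moves and cyclic rotation, and $[iiu]=t[iu]+[u]$ for any word $u$. A letter which occurs only once can be replaced by a factor $t$. In both types $A_3$ and $B_3$ we have $[2323]=t^4+2t^2$, and therefore
\begin{align*}
[13213]&=t[1133]=t(t^2+1)^2,\\
[213213]&=[232123]=t[22323]=t^2[2323]+t[323]=t^6+3t^4+t^2,\\
[2132132]&=[2213213]=t[213213]+[13213]=t^7+4t^5+3t^3+t.
\end{align*}
Denote the last polynomial by $\varphi$. In each type we define a variety $X$ of dimension $8$ by a reduced word.
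\begin{itemize}
\item In type $B_3$ let $y=s_2s_1s_3s_2s_1s_3s_2$ and $X=\C^*\times X(e,y)$. By Lemma~\ref{l52}, $X$ is the variety $X(e,s_0y)$ in type $B_4$, where $s_0$ is the additional simple reflection.
\item In type $A_4$ let $X=X(e,s_2s_1s_3s_2s_1s_4s_3s_2)$. Removing the letter $4$ gives $[21321432]=t\varphi$.
\item In type $D_4$, with $s_2$ at the central node, let $X=X(e,(s_2s_1s_3s_4)^2)$. Here $[21342134]=[23421234]=t[2234234]=t\varphi$.
\end{itemize}
In all three cases the polynomial of $X$ is $q^4t\varphi$. Its coefficients are
\[
(1,-4,7,-7,6,-7,7,-4,1).
\]
If $X$ were $2$-pure, then \eqref{e5} would give $\dim H^2=7$ and $\dim H^4=6$. But the isomorphism $\gamma^2:H^2\to H^6$ factors through $H^4$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t51}]
By Proposition~\ref{p53}, (d) implies (c). Conversely, let $W$ be irreducible of rank at least $3$, and let $W\lambda\ne\{0\}$ be good. By Lemma~\ref{l52}(i), it contains none of the orbits of Propositions~\ref{p54} and~\ref{p55}.

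\emph{Type $A$.} Any subfamily of the coordinates of $\lambda$ gives an orbit of a parabolic subgroup. The orbit $1100$ shows that at most one value is repeated. If there is such a value, it is the largest or the smallest one by $2110$, and there are at most two other values by $32100$ and $33210$. If no value is repeated, there are at most four coordinates by Proposition~\ref{p55}. This leaves cases (2), (3) and (4).

\emph{Types $B$ and $C$.} The two propositions exclude every orbit of type $B_3$ with at least two nonzero coordinates. Any three coordinates of $\lambda$ give an orbit of type $B_3$. So $\lambda$ has only one nonzero coordinate, which is case (2).

\emph{Type $F_4$.} In the usual coordinates, $W$ contains all signed permutations, and those of the last three coordinates form a standard parabolic subgroup. The orbit of $(2c,0,0,0)$ contains $(c,c,c,c)$. So every nonzero orbit contains a vector with at least two nonzero coordinates among the last three, and it is not good.

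\emph{Type $D_4$.} Let $s_2$ be the central node. If $s_2\in J$ and two end nodes are outside $J$, these three nodes give the orbit $2110$. If $s_2\notin J$ and two end nodes are in $J$, they give $1100$. Up to symmetry, the remaining cases are $J=\{s_2,s_3,s_4\}$, $J=\{s_1\}$ and $J=\varnothing$. Put $I=\{s_2,s_3,s_4\}$. In the first case $W_Is_1\lambda$ is the orbit $1100$. In the second case $W_Is_1s_2\lambda$ is the orbit $2110$. The third case is excluded by Proposition~\ref{p55}. So no nonzero orbit is good.

\emph{Types $D_n$ and $E_n$.} The orbit $W\lambda$ spans the reflection representation. So a parabolic subgroup of type $D_4$ acts on it nontrivially, and the previous case applies.
\end{proof}

\subsection{The Gabber--Joseph formula}

\begin{corollary}
For the principal block of $\cO$ the following are equivalent.
\begin{enumerate}[(a)]
\item The extension algebra of Verma modules is Koszul (equivalently, formal).
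\item For all $x\le y$ one has $\sum_k(-1)^{d-k}\dim\Ext^k_{\cO}(\De(x),\De(y))\,q^k=R(x,y)$.
\item Every simple factor of $\mathfrak g$ has type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t51} with $J=\varnothing$, it suffices to show that (b) holds exactly when all extensions are expected. Put $\varepsilon=(d-a-b)/2$. By (F3),
\[
R(x,y)=\sum_{a,b}(-1)^{d-a}\dim E^{a,b}(x,y)\,q^{a+\varepsilon}.
\]
In every nonzero term $\varepsilon$ is an integer. It is non-negative, because the weights of $H^k$ are at most $2k$. Formula (b) says that the sum does not change when each $\varepsilon$ is replaced by $0$. This holds if all extensions are expected.

Conversely, assume (b). Evaluation at $q=-1$ shows that $\varepsilon$ is even in every nonzero term. Comparing the derivatives at $q=-1$ then gives $\sum_{a,b}\varepsilon\dim E^{a,b}(x,y)=0$. So all extensions are expected.
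\end{proof}

\begin{thebibliography}{ADL}

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab, E.~Luk\'acs, Quasi-hereditary extension algebras, Algebr. Represent. Theory 6 (2003), 97--117.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[Be]{Be} A.~Berglund, Koszul spaces, Trans. Amer. Math. Soc. 366 (2014), 4551--4569.

\bibitem[BB]{BB} A.~Bodzenta, A.~Bondal, Highest weight categories via pairs of dual exceptional sequences, arXiv:2601.22004.

\bibitem[Bo]{Bo} B.~Boe, A counterexample to the Gabber--Joseph conjecture, Contemp. Math. 139 (1992), 1--3.

\bibitem[De]{De} V.~Deodhar, On some geometric aspects of Bruhat orderings II, J. Algebra 111 (1987), 483--506.

\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, The module theoretical approach to quasi-hereditary algebras, London Math. Soc. Lecture Note Ser. 168 (1992), 200--224.

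\bibitem[DM]{DM} Yu.~Drozd, V.~Mazorchuk, Koszul duality for extension algebras of standard modules, J. Pure Appl. Algebra 211 (2007), 484--496; arXiv:math/0411528.

\bibitem[ES]{ES} J.~N.~Eberhardt, C.~Stroppel, Standard extension algebras I: Perverse sheaves and Fukaya calculus, arXiv:2310.09206.

\bibitem[GLS]{GLS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, Braid variety cluster structures, II: general type, arXiv:2301.07268.

\bibitem[Ke1]{Ke1} B.~Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[Ke2]{Ke2} B.~Keller, Introduction to $A$-infinity algebras and modules, Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem[KS]{KS} A.~Klamt, C.~Stroppel, On the Ext algebras of parabolic Verma modules and $A_\infty$-structures, J. Pure Appl. Algebra 216 (2012), 323--336.

\bibitem[KM]{KM} H.~Ko, V.~Mazorchuk, Graded extensions of Verma modules, Math. Proc. Cambridge Philos. Soc. 177 (2024), 285--311.

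\bibitem[LS]{LS} T.~Lam, D.~Speyer, Cohomology of cluster varieties, I: Locally acyclic case, Algebra Number Theory 16 (2022), 179--230.

\bibitem[Ma]{Ma} D.~O.~Madsen, Quasi-hereditary algebras and generalized Koszul duality, J. Algebra 395 (2013), 96--110.

\bibitem[MS]{MS} C.~Y.~Mak, I.~Smith, Fukaya--Seidel categories of Hilbert schemes and parabolic category $\cO$, arXiv:1907.07624.

\bibitem[Mal]{Mal} L.~Maltoni, A spectral sequence for Rouquier complexes, arXiv:2611.39512.

\bibitem[PP]{PP} A.~Polishchuk, L.~Positselski, Quadratic algebras, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[So]{So} W.~Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

\end{thebibliography}

\end{document}
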